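\documentclass[prd,showpacs]{revtex4}
\usepackage{amsmath}
\newcommand{\cL}{{\cal L}}
\newcommand{\cF}{{\cal F}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\sla}[1]{{\not\! #1}}
\begin{document}
\title{Two-loop effective electromagnetic lagrangian at finite temperature
and density in the electroweak model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The complete two-loop effective lagrangian of the electroweak model is obtained
for a constant magnetic field $B$ below the threshold of $W$ condensation. The
result consists of explicit proper time integrals, exact in $B$, the temperature,
the chemical potentials and all masses. Its medium dependent divergences are shown
to cancel, and the remaining pole gives the known two-loop $\beta$ function.
The two-loop effective coupling is evaluated in closed form at high temperature
and near the critical field $eB=M_W^2$.
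\end{abstract}
\pacs{11.10.Wx, 12.15.Lk, 13.40.-f}
\maketitle
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Magnetic fields comparable to $M_W^2/e\simeq10^{24}$ G may have been present in
the early universe. At this scale the $W$ bosons govern the magnetic response of
the plasma, and in stronger fields they condense \cite{nielsen}. The equilibrium
properties of such a plasma follow from its effective electromagnetic lagrangian.

The one-loop lagrangian in vacuum was found by Heisenberg and Euler
\cite{heisenberg} for the electron, and by Vanyashin and Terent'ev
\cite{vanyashin} for a charged vector boson. Thermal corrections were studied, among
others, in Refs. \cite{elmfors,dorofeev}, and ring diagrams in Ref. \cite{ring}.
Erdas \cite{erdas} gave the one-loop lagrangian of the broken electroweak model at
finite temperature and density, together with the effective coupling. At that
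order the plasma is an ideal gas.

The first effect of the interactions appears at two loops. For QED it was
calculated by Ritus \cite{ritus} in vacuum and by Gies \cite{gies} in a photon
bath; see Refs. \cite{giesk,karbstein} for later developments. Two-loop pressures
have also been studied for quarks in the lowest Landau level \cite{blaizot} and for
gluons in a chromomagnetic field \cite{bordag}, and general background field methods
are available \cite{jack}. In the electroweak model the two-loop effective
potential is known at $B=0$ \cite{ford}, and so is the charge renormalization
\cite{degrassi}, which is the $B^2$ term in vacuum. To my knowledge the two-loop
electroweak lagrangian to all orders in $B$ has not been obtained, even in vacuum.

Here I calculate it at finite temperature and density. All electroweak and Yukawa
interactions are included, and the $W$ is allowed a chemical potential. The main
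result is Equation (\ref{main}). The calculation is made tractable by a nonlinear
gauge of the type introduced in Ref. \cite{fujikawa}.

Section \ref{2} contains the gauge fixing and the propagators. The two-loop
lagrangian is derived in Section \ref{3}, and its consequences for the effective
coupling are discussed in Section \ref{4}. In the Appendix I extract the
ultraviolet poles and show that the result is finite.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gauge fixing and thermal propagators in a constant magnetic field}
\label{2}

I work in Euclidean space with $d=4-2\epsilon$. The plane transverse to the field
is two dimensional, and the other $d-2$ directions are called longitudinal.
For unit charge the background derivative is $D_\mu=iP_\mu$, with
$[P_\mu,P_\nu]=i\cF_{\mu\nu}$ and $\cF_{12}=b=eB>0$. I write
\begin{equation}
w=M^2=M_W^2,\quad z=M_Z^2,\quad h=M_H^2,\quad v=\frac{2M}{g},\quad
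c=\cos\theta_W,\quad c_\phi=c-\frac1{2c},\quad \kappa=\frac{h}{2w}.
\end{equation}
A fermion has mass $m_f$, charge $eq_f$, $N_f$ colors, and $Z$ couplings
$g_V=(g/c)(T_3/2-q_f\sin^2\theta_W)$ and $g_A=gT_3/2c$. Neutrinos are massless.
Chemical potentials are assigned to the electric charge ($\mu_Q$) and to the three
anomaly free combinations of baryon and lepton numbers. As Gauss's law requires
\cite{kapusta}, $\mu_Q$ is chosen to make the plasma neutral. It is enough to impose
this at one loop.

The Higgs doublet is $(i\phi,\sqrt2\,\Sigma/g)$, where
$\Sigma=M+\frac g2(H+i\chi)$ is expanded about the tree level minimum.
With $A_\mu$ the quantum photon field, define
\begin{equation}
gV=eA+gcZ,\qquad U=eA+gc_\phi Z,\qquad \nabla=D-igV,\qquad
{\cal D}\Sigma=\Big(\partial+\frac{ig}{2c}Z\Big)\Sigma .
\end{equation}
The gauge fixing term is
$|F|^2+\frac12(\partial\cdot A)^2+\frac12(\partial\cdot Z+M_Z\chi)^2$, with
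$F=\nabla\cdot W-\Sigma^*\phi$. After integration by parts, the terms of the
Euclidean bosonic lagrangian that contain charged fields are
\begin{align}
L_c={}&W_\mu^*\big[(-\nabla^2+|\Sigma|^2)\delta_{\mu\nu}
+2i(\cF_{\mu\nu}+gV_{\mu\nu})\big]W_\nu
+|(D-iU)\phi|^2+\big[|\Sigma|^2+\kappa(|\Sigma|^2-w)\big]|\phi|^2\nonumber\\
&+2(\phi^*W\cdot{\cal D}\Sigma+{\rm c.c.})
+\frac{g^2}2\big(|W|^4-|W\cdot W|^2+|W|^2|\phi|^2\big)+\frac{g^2\kappa}4|\phi|^4 ,
\label{Lc}
\end{align}
where $V_{\mu\nu}=\partial_\mu V_\nu-\partial_\nu V_\mu$. The neutral fields
interact among themselves through
$(2/g^2)|{\cal D}\Sigma|^2+(\kappa/g^2)(|\Sigma|^2-w)^2$.

A gauge transformation with charged parameter $\theta$ acts as
\begin{equation}
\delta W=\nabla\theta,\qquad\delta\phi=\Sigma\theta,\qquad
\delta\Sigma=-\tfrac12g^2\theta^*\phi,\qquad\delta V=-ig(W\theta^*-W^*\theta).
\label{gt}
\end{equation}
There are therefore two complex charged ghosts with operator
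\begin{equation}
-\nabla^2+|\Sigma|^2-g^2|W|^2-\tfrac12g^2|\phi|^2 ,
\label{gh}
\end{equation}
apart from a term in $W\cdot W$ whose average is zero. A neutral transformation
with $\delta V=\partial\theta_3$ gives $\delta F=ig\theta_3F$, and this couples
charged to neutral ghosts.

For a line of charge $eq$, mass $m$ and proper time $s$, let
\begin{equation}
t=qbs,\qquad a=qb\coth t,\qquad \rho=\frac{qb}{\sinh t},
\end{equation}
so that $a=\rho=1/s$ on a neutral line. The longitudinal momentum $p$ has time
component $\omega+i\mu$, where $\omega$ is a Matsubara frequency, and
$\int_p=T\sum_\omega\int d^{d-3}p/(2\pi)^{d-3}$. The usual $\overline{\rm MS}$ scale
factor is understood in each loop. The scalar, $W$ and fermion propagators are
\cite{schwinger,erdas}
\begin{gather}
G=\int_0^\infty\! ds\,{\cal K},\qquad
{\cal G}_{\mu\nu}=\int_0^\infty\! ds\,E_{\mu\nu}{\cal K},\qquad
S=\int_0^\infty\! ds\Big[(m-i\sla p)e^{t\Gamma}+\frac\rho2\sla r\Big]{\cal K},
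\label{props}\\
{\cal K}=\Omega(x,x')\,\frac{\rho}{4\pi}e^{-ar^2/4}\int_pe^{ip\cdot(x-x')-s(p^2+m^2)} .
\end{gather}
Here $r$ is the transverse part of $x-x'$, $\Omega$ is the Schwinger phase,
$E=e^{-2i\cF s}$ and $\Gamma=-i\gamma_1\gamma_2$. The factor $\sla p$ stands under
$\int_p$. The three identities
\begin{equation}
[P_\mu,G]=\cF_{\mu\nu}r_\nu G,\qquad
P_\mu GP_\mu=1-(m^2+\tfrac12b^2r^2)G,\qquad {\cal G}_{\mu\nu}P_\nu=P_\mu G
\label{ids}
\end{equation}
will be needed. The first holds because $P_\mu-\cF_{\mu\nu}x_\nu$ commutes with
$P^2$, and the second follows by applying the first twice. The third follows from
$(P^2+2i\cF)P=PP^2$.

The one-loop integrals are denoted by
\begin{equation}
[f]=\int_0^\infty ds\int_pe^{-s(p^2+m^2)}\frac{\rho}{4\pi}f .
\end{equation}
For the mass and charge of the $W$, and for the other particles, I define
\begin{equation}
J=[1],\quad J_+=[4\sinh^2t],\quad J_-=[2\sinh2t];\qquad
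J_{\gamma,Z,H}=[1];\qquad J_f=[\cosh t].
\end{equation}
In a sunset graph, lines 1 and 3 run from $x'$ to $x$ and line 2 runs back, so
$p_2=p_1+p_3$ and $q_2=q_1+q_3$. The Schwinger phases cancel. With
$\Lambda=a_1+a_2+a_3$, the Gaussian integral over $r$ leaves
\begin{equation}
\av{N}_{123}=\int_{p_1}\int_{p_2}\int_0^\infty ds_1ds_2ds_3\,
e^{-\sum_is_i(p_i^2+m_i^2)}\,\frac{\rho_1\rho_2\rho_3}{16\pi^2\Lambda}\,N .
\label{br}
\end{equation}
If line 3 is neutral and has momentum $k$, then $ik_\perp$ acts on its Gaussian as
$\partial/\partial r$. The same integral gives the replacements
\begin{equation}
r^2\to\frac4\Lambda,\qquad ik\cdot r\to-\frac{2a_3}\Lambda,\qquad
k_\perp^2\to K\equiv\frac{a_3(a_1+a_2)}\Lambda .
\label{rules}
\end{equation}
I also use
\begin{equation}
\tau=t_1+t_2,\qquad\sigma_i=\sinh^2t_i,\qquad\sigma=\sigma_1+\sigma_2,\qquad
R=\frac{\rho_1\rho_2}\Lambda,\qquad Y=b\,\frac{a_1+a_2}\Lambda\sinh2\tau .
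\end{equation}

The boson integrals converge at large $s$ for $b+\mu_Q^2<w$, which is assumed
throughout. For a fermion mode with ${\rm Re}(p^2+m^2)\le0$, the contour is turned at
large $s$ to the direction $\arg s=-\frac12\arg(p^2+m^2)$. This is allowed because
$\omega\ne0$ keeps $p^2+m^2$ off the negative axis, and ${\rm Re}\,\Lambda>0$ when
all ${\rm Re}\,s_i>0$. Degenerate fermions are thus included.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two-loop effective electromagnetic lagrangian}
\label{3}

The effective lagrangian is $T$ times the logarithm of the partition function per
unit volume,
\begin{equation}
\cL_{eff}=-\tfrac12B^2+\cL^{(1)}+\cL^{(2)}+\dots,
\end{equation}
evaluated at fixed magnetic flux. Thus $B$ is the mean field in the medium, and the
photon reducible graph of Ref. \cite{giesk} is absent. Before subtractions
\begin{equation}
\cL^{(1)}=\Big[\frac{d-1+4\sinh^2t}{s}\Big]_W+\Big[\frac{d-2}{2s}\Big]_\gamma
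+\Big[\frac{d-1}{2s}\Big]_Z+\Big[\frac1{2s}\Big]_H
-2\sum_fN_f\Big[\frac{\cosh t}s\Big]_f ,
\label{L1}
\end{equation}
where, in this equation only, neutrinos have weight $1/2$. The charged terms make
up the lagrangian considered in Ref. \cite{erdas}. The next term, $\cL^{(2)}$, is the
sum of the connected two-loop vacuum graphs.

I begin with a complex scalar of mass $m$, minimally coupled with unit strength to
a neutral vector of squared mass $y$. The vertex is $C=P+P'$, with $P'=P+k$. At the
two vertices $C\otimes C=2P\otimes P+2P'\otimes P'-k^2$. I apply the second identity
(\ref{ids}), cancel $k^2+y$ against the vector propagator, and add the seagull graph
$-dJJ_y$. This gives
\begin{equation}
Q(m^2,y)=\av{\frac y2-2m^2-\frac{4b^2}\Lambda}-(d-2)JJ_y-\frac12J^2,
\label{Q}
\end{equation}
where the charged lines have mass $m$.
The field $\phi$ contributes $e^2Q(w,0)+g^2c_\phi^2Q(w,z)$.

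By Equation (\ref{Lc}), the $WWV$ vertex is proportional to
$C_\alpha\delta_{\mu\nu}+\Xi^\alpha_{\mu\nu}$, with
$\Xi^\alpha_{\mu\nu}=2(k_\mu\delta_{\nu\alpha}-k_\nu\delta_{\mu\alpha})$. The sign of
$\Xi$ is reversed at the second vertex. The $CC$ term, the seagull and the ghosts give
\begin{equation}
Q(w+2b,y)+Q(w-2b,y)+(d-4)Q(w,y).
\label{CC}
\end{equation}
The mass shifts are factors $e^{\mp2t}$ on each charged line. Since
${\rm tr}E_i=d+4\sigma_i$ and $kE_ik=k^2+2\sigma_ik_\perp^2$, the $\Xi\Xi$ term is
\begin{align}
&2\av{{\rm tr}E_1\,kE_2k+{\rm tr}E_2\,kE_1k-2kE_2^TE_1k}\nonumber\\
&\qquad=\av{-4y(d-1+2\sigma)+4K\big(d\sigma+8\sigma_1\sigma_2-2\sinh^2(t_1-t_2)\big)}
+4(d-1)J^2+4JJ_+ .
\label{XX}
\end{align}
The two mixed terms combine into a commutator $[G,C]=-2\cF rG$, multiplied by
${\rm tr}(\Xi E_1E_2)=-4(i\cF k/b)\sinh2\tau$. With the symmetry factor $1/2$ they give
\begin{equation}
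\av{4ib\,k\cdot r\sinh2\tau}=-8b\av{\frac{a_3}\Lambda\sinh2\tau}.
\label{CX}
\end{equation}
Equations (\ref{CC})--(\ref{CX}) are multiplied by $e^2$ for $y=0$ and by $g^2c^2$
for $y=z$.

Next, $|\Sigma|^2-w=gMH+\frac14g^2(H^2+\chi^2)$ couples to $W$, $\phi$ and the
ghosts. Its irreducible graphs are
\begin{equation}
\frac{g^2w}2\av{d-2+4\sinh^2\tau+(1+\kappa)^2}_{WWH}
-\frac{g^2}4\big((d-1+\kappa)J+J_+\big)(J_H+J_Z).
\end{equation}
In the vertex $2\phi^*W\cdot{\cal D}\Sigma$ one needs only
${\cal D}\Sigma=\frac g2(\partial H+i\partial\chi+iM_ZZ)$, and the graph is
\begin{equation}
g^2\av{kE_1k}_{WWH}+g^2\av{kE_1k+z\,{\rm tr}E_1}_{WWZ}
=g^2\Big(2J^2+\av{K\sigma-h}_{WWH}+\av{(d-1)z+(K+2z)\sigma}_{WWZ}\Big).
\end{equation}
At coincident points ${\cal G}$ has the eigenvalue $J$ with multiplicity $d-2$, and the
eigenvalues $J+\frac12(J_+\pm J_-)$. The vertices with four charged fields in
Equations (\ref{Lc}) and (\ref{gh}) therefore give
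\begin{equation}
-\frac{g^2}2\Big(d(d-1)J^2+2(d-1)JJ_++\frac12J_+^2+\frac32J_-^2\Big)
-\frac{5g^2}2J(dJ+J_+)-\frac{g^2\kappa}2J^2 .
\end{equation}

There remains the graph with one charged and one neutral ghost. Put
$\psi(x')=G(x',x)$. The charged ghost leaving the vertex $ig\theta_3F$ at $x$ produces
$\theta=-igF(x)\psi$. By the third identity (\ref{ids}), contraction with $F^*(x)$
replaces $W$ and $\phi$ by $-D\psi$ and $-M\psi$. Equation (\ref{gt}) then gives
$\delta V=-g^2\partial|\psi|^2$ and $\delta\chi=g^2M|\psi|^2$, where
$|\psi|^2$ means $G(x,x')G(x',x)$. This is a neutral gauge transformation with
$\theta_3=-g^2|\psi|^2$. The neutral ghost propagator recovers its parameter, so the
graph equals $-\theta_3(x)=g^2J^2$.

The sum of all these graphs is $\cL_W+\cL_P$. The sunset part is
\begin{equation}
\cL_W=e^2\av{N_V(0)+N_\phi(0)}_{WW\gamma}
+g^2\av{c^2N_V(z)+c_\phi^2N_\phi(z)+N_Z}_{WWZ}+g^2\av{N_H}_{WWH},
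\label{LW}
\end{equation}
with
\begin{align}
N_\phi(y)&=\frac y2-2w-\frac{4b^2}\Lambda,\\
N_V(y)&=(d-2+4\sinh^2\tau)N_\phi(y)-4y(d-1+2\sigma)
+4K\big(d\sigma+8\sigma_1\sigma_2-2\sinh^2(t_1-t_2)\big)+8Y,\\
N_Z&=(d-1)z+(K+2z)\sigma,\\
N_H&=\frac{h^2-4hw+4(d-1)w^2}{8w}+2w\sinh^2\tau+K\sigma .
\end{align}
The products of one-loop integrals are
\begin{align}
\cL_P={}&-(d-2)\Big\{e^2\big((d-1)J+J_+\big)J_\gamma
+g^2\big(c^2((d-2)J+J_+)+c_\phi^2J\big)J_Z\Big\}\nonumber\\
&-\frac{g^2}4\big((d-1+\kappa)J+J_+\big)(J_H+J_Z)\nonumber\\
&-g^2\Big\{\Big(\frac{(d-1)(d-2)}2+\frac{z+2h}{8w}\Big)J^2
+\Big(d-\frac32\Big)JJ_++\frac12J_+^2+J_-^2\Big\}.
\label{LP}
\end{align}

The neutral fields form an abelian Higgs model. Its cubic terms are
$v^{-1}\{M_ZZ\cdot(H\partial\chi-\chi\partial H)+zH(Z^2+\bar c_Zc_Z)
+\frac h2H(H^2+\chi^2)\}$, where $c_Z$ is the ghost. Its quartic terms are
$v^{-2}\{\frac z2Z^2(H^2+\chi^2)+\frac h8(H^2+\chi^2)^2\}$. The reduction used for
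Equation (\ref{Q}) gives the field independent contribution
\begin{align}
v^2\cL_N={}&\frac{h^2-4hz+4(d-1)z^2}4\av1_{ZZH}+\frac{3h^2}4\av1_{HHH}\nonumber\\
&-\frac z2\big((d-1)J_HJ_Z+(d-2)J_Z^2\big)-\frac h8\big(3J_H^2+2J_HJ_Z+3J_Z^2\big).
\end{align}

I now turn to the fermions, and take $\gamma_5$ to anticommute. In a sunset graph a
trace with one $\gamma_5$ is odd under reflection of the axis along the field.
This reflection preserves the background, so these traces integrate to zero.
The others follow from
\begin{gather}
\gamma_\mu e^{t\Gamma}\gamma_\mu=(d-2)e^{t\Gamma}+2e^{-t\Gamma},\qquad
(E_3)_{\mu\nu}\gamma_\mu\sla r\gamma_\nu=(2-d)\sla r,\nonumber\\
(E_3)_{\mu\nu}\gamma_\mu\sla p\,e^{t\Gamma}\gamma_\nu
=\sla p\big((4-d)e^{t\Gamma}-2e^{(2t_3-t)\Gamma}\big).
\end{gather}
Since $r\to-r$ on line 2, $\frac14{\rm tr}\,S_1S_2$ has the numerator
$m_1m_2\cosh\tau-N_s$, and
$\frac14(E_3)_{\mu\nu}{\rm tr}\,\gamma_\mu S_1\gamma_\nu S_2$ has the numerator
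$m_1m_2N_m+N_p$. Here
\begin{align}
N_s&=R+p_1\cdot p_2\cosh\tau,\qquad N_m=(d-2)\cosh\tau+2\cosh(t_1-t_2),\nonumber\\
N_p&=(d-2)R+p_1\cdot p_2\big(2\cosh(t_1-t_2-2t_3)+(d-4)\cosh\tau\big),
\end{align}
and $N_m$ is written for neutral exchange, the only case in which it occurs.
The fields $H$ and $\chi$ couple with strength $m_f/v$. Up to a phase, $\phi$ couples as
$(\sqrt2/v)V_{ff'}(m_{f'}P_R-m_fP_L)$, where $f$ and $f'$ are upper and lower
members of doublets and $V_{ff'}$ is the mixing matrix. Hence
\begin{align}
\cL_F={}&2\sum_fN_f\Big\{e^2q_f^2\av{m_f^2N_m+N_p}_{ff\gamma}
+\frac{m_f^2}{v^2}\av{N_s-m_f^2\cosh\tau}_{ffH}\nonumber\\
&\qquad+\Big\langle(g_V^2-g_A^2)m_f^2N_m+(g_V^2+g_A^2)N_p
+\frac{m_f^2}{v^2}(N_s+m_f^2\cosh\tau)\Big\rangle_{ffZ}\Big\}\nonumber\\
&+\sum_{f,f'}N_f|V_{ff'}|^2\Big\langle g^2N_p+\frac4{v^2}
\big((m_f^2+m_{f'}^2)N_s+2m_f^2m_{f'}^2\cosh\tau\big)\Big\rangle_{f'fW}.
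\label{LF}
\end{align}

Last come the reducible graphs, in which two loops are joined by a line of zero
momentum. The source of $H$ is ${\cal T}/v$, with
\begin{equation}
{\cal T}=2w\big((d-1+\kappa)J+J_+\big)+\Big((d-1)z+\frac h2\Big)J_Z
+\frac{3h}2J_H-4\sum_fN_fm_f^2J_f .
\end{equation}
The $Z$ has a source $j_0$ along the time direction and a source $j_3$ along the
field, and contributes $(j_3^2-j_0^2)/2z$. Let $n_W$ and $n_f$ be the net densities
obtained by differentiating the terms of Equation (\ref{L1}) with respect to their
chemical potentials, and let $n_\phi=\partial[1/s]_W/\partial\mu_Q$. In a neutral plasma
$j_0=(g/c)(n_W-\frac12n_\phi+\frac12\sum T_3n_f)$.

The source $j_3$ is an axial current. Its trace is proportional to
$\rho\sinh t=q_fb$, so only the net density $n_f^0$ in the lowest Landau level enters
\cite{metlitski}. There is no regularization ambiguity, because
$\sum N_fT_3q_f\mu_f=0$. All charged fermions have $T_3\,{\rm sgn}\,q_f=1/2$, so
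$|j_3|=(g/4c)|\sum n_f^0|$. Therefore
\begin{equation}
\cL_R=\frac{{\cal T}^2}{2hv^2}
-\frac2{v^2}\Big(n_W-\frac12n_\phi+\frac12\sum_fT_3n_f\Big)^2
+\frac1{8v^2}\Big(\sum_{q_f\ne0}n_f^0\Big)^2 .
\label{LR}
\end{equation}

Neither $b$ nor the chemical potentials are renormalized. Shifting the masses in
Equation (\ref{L1}) gives
\begin{equation}
\cL_{ct}=-\delta w\big((d-1)J+J_+\big)-\frac{d-1}2\delta z\,J_Z-\frac12\delta h\,J_H
+2\sum_fN_f\,\delta m_f^2\,J_f ,
\label{Lct}
\end{equation}
with the $\overline{\rm MS}$ counterterms listed in Equation (\ref{cts}).
The complete two-loop effective lagrangian is
\begin{equation}
\boxed{\;\cL^{(2)}(B,T,\mu)=\lim_{\epsilon\to0}\,(1-{\cal S})
\big(\cL_W+\cL_P+\cL_N+\cL_F+\cL_R+\cL_{ct}\big)\;}
\label{main}
\end{equation}
where ${\cal S}$ takes the terms of order $b^0$ and $b^2$ at $T=\mu=0$. The same
subtraction is made at one loop, so the charge in the tree term $-b^2/2e^2$ is the
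Thomson charge. The Appendix shows that the limit exists and explains how to write it
in terms of convergent integrals. At $T=\mu=0$, Equation (\ref{main}) is the
electroweak generalization of the Ritus lagrangian, which comes from the first
term of Equation (\ref{LF}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion and conclusions}
\label{4}

The poles found in the Appendix test Equation (\ref{main}) against published results.
A separate test of its dependence on $d$ is obtained by setting $b=\mu=0$ and
letting the masses vanish at fixed couplings. The irreducible bosonic terms become
\begin{equation}
-\Big\{\frac32g^2(d-2)^2+\frac{2d-3}4(3g^2+g'^2)+6\lambda\Big\}J^2,
\qquad\lambda=\frac h{2v^2},
\end{equation}
which is the bosonic two-loop pressure of the unbroken theory.

As in Ref. \cite{erdas}, I define the effective coupling by
\begin{equation}
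\frac1{\alpha(B,T,\mu)}=-\frac{4\pi}b\frac{\partial\cL_{eff}}{\partial b},
\end{equation}
and evaluate it at $\mu=0$ in two limits.

The first is $B\to0$ with $T$ large compared with the masses, but $gT\ll M$ so that
the loop expansion applies. I separate each bosonic line into its static mode and its
nonzero modes, and expand the latter in masses, field and soft momenta. The static
integrals, in units of $T/4\pi$ and with $M=1$, are
\begin{equation}
J=-1-\frac{b^2}{24},\qquad J_+=b^2,\qquad J_-=2b,\qquad J_y=-\sqrt y
\label{stat1}
\end{equation}
through order $b^2$. The $b^2$ term of a graph is of order $T^0$ if it has no static
loop, of order $T^3,T,\dots$ if it has one, and of order $T^2$ if it has two,
up to logarithms.

For the $T^3$ term the nonzero modes give $J,J_y\to T^2/12$ and $J_f\to-T^2/24$.
In the sunsets, $\av{K\sigma}$ and $\av{K\sinh^2(t_1-t_2)}$ tend to $T^2J_+/24$,
while $\av{N_p}$ and $2\av{N_s}$ with a $W$ line tend to $-T^2J/12$. The sum is
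\begin{equation}
\frac{wT^2}{T_0^2}(3J+J_+)-\frac{11}6g^2T^2J,\qquad
T_0^2=\frac{6hv^2}{6w+3z+3h+2\sum N_fm_f^2}.
\label{T3}
\end{equation}
These are the familiar thermal decrease of $M^2$ and the Debye mass of the $W$.

The $T^2$ term requires the static sunsets. At three dimensional distance $l$, a line
weighted by $1$, $s$ or $s^2$ equals $e^{-l}/4\pi$ times $1/l$, $1/2$ or $(1+l)/4$.
The field multiplies each charged line by $1-b^2s^2/6-b^2sr^2/12$. Angular averaging
gives $r^2\to2l^2/3$ and $k_\perp^2\to2k^2/3$, and the remaining radial integrals
are elementary. With $\xi=1/(2+\sqrt y)$, the $b^2$ terms in units of $(bT/4\pi)^2$ are
\begin{gather}
\av1=-\frac{\xi+\xi^2}{12}-\frac{\xi^3}9,\qquad\av\sigma=\frac{\xi+\xi^2}2,\qquad
\av{\sinh^2\tau}=\frac34\av Y=\frac\xi2+\xi^2,\qquad
\av{\frac{b^2}\Lambda}=\frac{\xi^2}6,\nonumber\\
\av{K\sigma}=-\frac{1+y(\xi+\xi^2)}3,\qquad\av{K\sinh^2(t_1-t_2)}=-\frac{2+y\xi}3 .
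\end{gather}
Let $\zeta=M_Z/M$ and $\eta=M_H/M$. Apart from a factor $g^2$, the contributions are
\begin{align}
WW\gamma+WWZ:&\quad\frac13-\frac7{8\zeta}+\frac{35\zeta}{72}+\frac{\zeta^2-\zeta^3}{96}
-\frac{137}{36}\xi_Z-3\xi_Z^2,\nonumber\\
WWH:&\quad\frac{\eta^2-\eta^3}{96}-\frac{11\eta}{36}+\frac{55}{72}(\xi_H+\xi_H^2)
-\frac{\xi_H^3}6,\nonumber\\
\cL_P+\cL_R:&\quad\frac7{4\zeta}+\frac\zeta{12}-\frac{17}8-\frac{7\eta}{16}
-\frac{\zeta^2-\zeta^3+\eta^2-\eta^3}{96}-\frac{21(2+\zeta^3)}{16\eta^2}.
\end{align}
Adding them and using Equations (\ref{stat1}) and (\ref{T3}), I obtain
\begin{equation}
\frac1{\alpha(T)}\bigg|_{\rm two\ loops}=-\frac{7T^3}{4MT_0^2}-\frac{11g^2T^3}{72M^3}
-\frac{g^2T^2}{2\pi M^2}f(\zeta,\eta)+O\Big(g^2\frac TM\ln\frac TM\Big),
\label{alT}
\end{equation}
where
\begin{align}
f(\zeta,\eta)={}&-\frac{21(2+\zeta^3)}{16\eta^2}-\frac{43}{24}
+\frac{41\zeta}{72}+\frac7{8\zeta}-\frac{137}{36(2+\zeta)}-\frac3{(2+\zeta)^2}\nonumber\\
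&-\frac{107\eta}{144}+\frac{55(3+\eta)}{72(2+\eta)^2}-\frac1{6(2+\eta)^3}.
\end{align}
For $M_W,M_Z,M_H=80.4,\,91.2,\,125.2$ GeV, $f\simeq-4.65$. Equation (\ref{alT})
corrects the leading one-loop term $-7T/2M$. (The $W$ term of $1/\alpha(T)$ printed in
Ref. \cite{erdas} is half as large; the weak field lagrangian of that paper gives the
value used here.)

The second limit is $\Delta=w-b\to0$ at fixed $T$. Then $J$ is regular, while
$J_+$ and $J_-$ both diverge as the lowest Landau level integral
$n=(b/2\pi)\int_p(p^2+\Delta)^{-1}$, with
\begin{equation}
n\simeq\frac w{8\pi^2}\ln\frac w\Delta\quad(T=0),\qquad\qquad
n\simeq\frac{wT}{4\pi\sqrt\Delta}\quad(T>0).
\end{equation}
Thus $\cL_P+\cL_R\simeq g^2n^2(w/2h-3/2)$. A sunset is of order $n^2$ only when
$s_1$ and $s_2$ are both large. In that region $a_1,a_2\to b$,
$N_V\to e^{2\tau}(y/2+K-2\Delta)$ and $N_H\to e^{2\tau}w/2$. The singularity comes from
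$p_1,p_2\to0$, so one can set $p_3=0$; the difference is $O(n)$, as is the
term in $\Delta$. The $s_3$ integral gives $\av{e^{2\tau}}\simeq n^2\Phi(y)$ for $y>0$, and
$\av{Ke^{2\tau}}\simeq n^2(1-y\Phi(y))$, where
\begin{equation}
\Phi(y)=\int_0^\infty\frac{e^{-ys}\,ds}{1+2ws}=\frac{e^{y/2w}}{2w}\,
{\rm E}_1\Big(\frac y{2w}\Big)
\end{equation}
and ${\rm E}_1$ is the exponential integral. Hence
$\cL_W\simeq g^2n^2\{1-\frac w2\Phi(z)+\frac w2\Phi(h)\}$, and
\begin{equation}
\cL^{(2)}=-\frac{g^2}2\,{\cal C}\,n^2+O(n),\qquad
{\cal C}=1-\frac wh+w\big(\Phi(z)-\Phi(h)\big)\simeq0.72 .
\label{crit}
\end{equation}

This provides a test at strong field. MacDowell and T\"ornkvist \cite{tornkvist} found,
in the unitary gauge, the classical quartic energy density of the soft mode at fixed flux,
\begin{equation}
\frac{e^2}2\Big(\overline{|W|^2}\Big)^2+\frac{g^2w}2\,
\overline{|W|^2\Big(\frac1{z-\partial_\perp^2}-\frac1{h-\partial_\perp^2}\Big)|W|^2},
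\end{equation}
where the bar is a spatial average. For a Gaussian field in the lowest Landau
level, the correlator of $|W|^2$ is $n^2(1+e^{-br^2/2})$. The mean of this energy
is then $g^2{\cal C}n^2/2$, in agreement with Equation (\ref{crit}).

Keeping the most singular term at each loop order, the effective coupling is
$1/\alpha-(4\pi n/b)(1-g^2{\cal C}\,\partial n/\partial b)$, or
\begin{equation}
\frac1{\alpha(B,T)}-\frac1\alpha\simeq
\begin{cases}
-\dfrac1{2\pi}\ln\dfrac w\Delta\,\Big(1-\dfrac{g^2{\cal C}w}{8\pi^2\Delta}\Big),&T=0,\\[3mm]
-\dfrac T{\sqrt\Delta}\Big(1-\dfrac{g^2{\cal C}wT}{8\pi\Delta^{3/2}}\Big),&T>0 .
\end{cases}
\end{equation}
The one-loop logarithm is the one found in Ref. \cite{erdas}. The two-loop term is more
singular and has the opposite sign. This is in line with the stabilizing $W$ self energy
reported at $T=0$ in Ref. \cite{skalozub}. Terms linear in $n$ amount to a shift of the
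critical field, but the $n^2$ term does not. At $T>0$ the ideal gas approximation
therefore fails once $\Delta$ is of order $(g^2{\cal C}wT/8\pi)^{2/3}$, which is
about $0.05\,w$ for $T=M$.

In conclusion, Equation (\ref{main}) gives the full first correction to the ideal gas
thermodynamics of a magnetized electroweak plasma in the homogeneous broken phase.
It is a fixed order result. It omits ring diagrams beyond two loops, and it needs
resummation near the critical field and near the electroweak crossover. Strong
interactions have been left out. Where they are perturbative, their field dependent
two-loop term follows by replacing $e^2q_f^2$ with $e^2q_f^2+\frac43g_s^2$ for quarks
in Equations (\ref{LF}) and (\ref{cts}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix*
\section{}

Here I determine the poles of Equation (\ref{main}) for arbitrary $B$, $T$ and $\mu$.
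Let ${\cal U}=s_1s_2+s_2s_3+s_3s_1$. Poisson summation gives
\begin{equation}
\int_{p_1}\int_{p_2}e^{-\sum s_ip_i^2}=(16\pi^2{\cal U})^{1-d/2}
\sum_{l_1,l_2}(\pm1)^{l_1+l_2}\exp\Big(\frac{l_1\mu_1+l_2\mu_2}T
-\frac{s_2l_1^2+s_1l_2^2+s_3(l_1+l_2)^2}{4T^2{\cal U}}\Big),
\end{equation}
with the lower sign when lines 1 and 2 are fermions. The factor
$p_1\cdot p_2=\frac12(p_1^2+p_2^2-p_3^2)$ is produced by derivatives in the $s_i$.
Order the proper times and write them as $s$, $s\nu$, $s\nu\nu'$, with
$0<\nu,\nu'<1$. In each of the six sectors the integrand of Equation (\ref{br}) is
$s^{2\epsilon-3}\nu^{\epsilon-2}$ times a function that is smooth at
$s=0$, $\nu=0$ and $\nu'=0$. Taylor subtraction at $s=0$ and $\nu=0$ thus expresses
every Laurent coefficient, including the finite part, by convergent integrals.

The poles from $\nu\to0$ multiply one-loop integrals. Once these are subtracted, poles
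can arise only from $s\to0$. There the terms with $(l_1,l_2)\ne0$ vanish exponentially,
so these poles are independent of $T$ and $\mu$. They are polynomials in the squared
masses and in $b^2$, and by dimensional analysis they are at most of order $b^2$.
They are removed by ${\cal S}$. The same holds for a product of one-loop integrals
after the pole of each factor has been subtracted. It remains to show that the
subtracted terms cancel against $\cL_{ct}$.

Put $\ell=1/(16\pi^2\epsilon)$ and $\bar u=1-u$. For $s_j=\bar u\bar s$, $s_k=u\bar s$ and
$\bar s\to0$, the measure in Equation (\ref{br}) is that of $[\,\cdot\,]$ for the
remaining line $i$, times
\begin{equation}
\int_0^1du\int\frac{\bar s\,d\bar s}{(4\pi\bar s)^{d/2}}
\Big\{1-\bar s\big(\bar um_j^2+um_k^2+u\bar u(p_i^2+a_i)\big)+\dots\Big\}.
\end{equation}
The pole is $\ell$ times the $u$ average of the $\bar s^0$ term in the product of $N$
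and the braces, taken at $d=4$. For $i=1$ and $s_3=u\bar s$ one has
$K\to1/\bar s+\bar u^2a_1$, $(a_1+a_2)/\Lambda\to u$, $R\to u\rho_1$ and
$p_1\cdot p_2\to up_1^2$. For $i=3$ one has $R\to1/\bar s-u\bar ua_3$ and
$p_1\cdot p_2\to1/\bar s-u\bar up_3^2$. Since $\partial_s\rho=-a\rho$, the factors
$p^2$ are eliminated by $[(p^2+m^2+a)f]=[\partial_sf]$.
The coefficients of $\ell$ in the bosonic sunsets are then
\begin{gather}
\av1\to2J+J_y,\qquad\av\sigma,\ \av{\sinh^2\tau}\to\tfrac12J_+,\qquad
\av Y\to\tfrac12bJ_-,\nonumber\\
\av{K\sigma}\to-\Big(\frac w6+\frac y4\Big)J_+,\qquad
\av{K\sinh^2(t_1-t_2)}\to-\Big(\frac w6+\frac y4\Big)J_+-\tfrac12bJ_- .
\label{resb}
\end{gather}
Terms containing $b^2/\Lambda$ or $\sigma_1\sigma_2$ have no such pole.
For the fermionic sunsets, with $J_i$ the one-loop integral of line $i$,
\begin{gather}
\av{\cosh\tau},\ \tfrac14\av{N_m}\to J_1+J_2+J_3,\qquad
\av{N_s}\to-\tfrac12(m_1^2J_1+m_2^2J_2)+(\tfrac12m_3^2-m_1^2-m_2^2)J_3,\nonumber\\
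\av{N_p-2N_s}_{f'fW}\to\big(\tfrac13w-\tfrac12(m_1^2+m_2^2)\big)J_+ ,
\label{resf}
\end{gather}
and $\av{N_p-2N_s}\to0$ for neutral exchange.

Each of $J,J_y,J_f$ has the pole $-m^2\ell$. The pole of $J_-$ is $4b\ell$, and
$J_+$ is finite. The pole of ${\cal T}$ is therefore $-\Theta\ell$, where
\begin{equation}
\Theta=6w^2+hw+3z^2+\tfrac12hz+\tfrac32h^2-4X_2,\qquad X_n=\sum_fN_fm_f^{2n}.
\end{equation}
For three generations the poles that multiply the $W$ integrals are, in units of $g^2\ell$,
\begin{equation}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
 & J & J_+ & bJ_-\\ \hline
\cL_W & -26w+4z-h+\frac{z^2+h^2}{4w} & -\frac{29}3w+\frac34z-\frac14h & 8\\
\cL_P & 12w-z+\frac54h+\frac{4z^2+hz+h^2}{8w} & \frac92w+\frac14(z+h) & -8\\
\cL_F & 12w-\frac32X_1-\frac{X_2}w & 4w-\frac12X_1 & 0\\
\cL_R & -\frac{3\Theta}{2h}-\frac\Theta{4w} & -\frac\Theta{2h} & 0
\end{array}
\end{equation}
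The last column sums to zero, and the first sums to three times the second.
This is exactly the combination in Equation (\ref{Lct}). The pole multiplying $J_\gamma$ is
$e^2\ell(-6w+6w)=0$ for the bosons, and $2e^2q_f^2N_f\ell(4m_f^2-4m_f^2)=0$ for each fermion.
Collecting also the coefficients of $J_Z$, $J_H$ and $J_f$, all the subtracted terms
are cancelled by
\begin{align}
\delta w&=g^2\ell\Big(z-\frac76w-\frac{X_1}2-\frac\Theta{2h}\Big),\qquad
\delta h=\frac{\ell h}{v^2}(3h-6w-3z+2X_1),\nonumber\\
\delta z&=g^2\ell\Big(\frac{7z^2}{6w}+\frac53z-7w-\frac{zX_1}{2w}-\frac{z\Theta}{2wh}\Big)
+\frac43\ell z\sum_fN_f(g_V^2+g_A^2),\nonumber\\
\delta m_f^2&=\ell m_f^2\Big(-6e^2q_f^2-6g_V^2+10g_A^2+\frac{g^2}2
+\frac{3(m_f^2-\bar m_f^2)}{v^2}-\frac{2\Theta}{hv^2}\Big),
\label{cts}
\end{align}
where $\bar m_f^2$ is the squared mass of the isospin partner, averaged with weights
$|V_{ff'}|^2$. This proves that Equation (\ref{main}) is finite. The counterterms were
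not used as input. The bosonic parts of $\delta h$, $\delta w$ and $\delta z$ coincide
with Equations (4.7)--(4.9) of Ref. \cite{jkv}, in the tadpole scheme of Ref. \cite{fj}.

Finally I calculate the $b^2$ pole that is removed by ${\cal S}$. After the subtractions
(\ref{resb}) and (\ref{resf}), only numerators with a dimensionful factor other than a
mass have such a pole, and it is independent of the masses. I may therefore give unit
mass to two charged lines $i,j$ and zero mass to a neutral line $k$. Expanding
Equation (\ref{br}) to order $b^2$ at $T=\mu=0$, every integral has the form
\begin{equation}
\int d^3s\,e^{-s_i-s_j}\frac{s_i^{n_i}s_j^{n_j}s_k^{n_k}}{{\cal U}^\beta}
={\rm B}(n_k+1,\beta-n_k-1)\,{\rm B}(n_i+n_k+2-\beta,\,n_j+n_k+2-\beta)\,\Gamma(2\epsilon),
\end{equation}
with $n_i+n_j+n_k+3-2\beta=2\epsilon$, where ${\rm B}$ and $\Gamma$ are Euler's functions.
The poles, in units of $b^2/(16\pi^2)^2$, are
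\begin{equation}
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c}
 & \text{before subtraction} & \text{after subtraction}\\ \hline
\av{b^2/\Lambda} & \frac1{4\epsilon} & \frac1{4\epsilon}\\
\av{K\sigma} & -\frac1\epsilon & -\frac1{3\epsilon}\\
\av{K\sinh^2(t_1-t_2)} & -\frac1{\epsilon^2}-\frac3{2\epsilon}
 & \frac1{\epsilon^2}-\frac5{6\epsilon}\\
\av Y & \frac1{\epsilon^2}+\frac3{2\epsilon} & -\frac1{\epsilon^2}+\frac3{2\epsilon}\\
J_-^2 & \frac{16}{\epsilon^2} & -\frac{16}{\epsilon^2}\\
\av{N_s},\ \av{N_p}\quad(q_1=q_2=1) & -\frac1{12\epsilon},\ -\frac7{6\epsilon}
 & \frac1{4\epsilon},\ -\frac1{2\epsilon}\\
\av{N_s},\ \av{N_p}\quad(q_2=q_3=1) & \frac1{24\epsilon},\ -\frac{23}{12\epsilon}
 & \frac1{8\epsilon},\ -\frac{13}{12\epsilon}
\end{array}
\end{equation}
The subtracted fermionic poles are symmetric quadratic forms in $q_1$ and $q_2$. The last
two rows fix them to be $(q_1^2+q_2^2)/8\epsilon$ for $N_s$ and
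$-(6q_1q_2+13q_3^2)/12\epsilon$ for $N_p$.

The double poles cancel between $N_V$ and $-J_-^2$. The coefficient of $1/\epsilon$ is
$g^2(\frac{34}3-\frac z{4w}-\frac23)=\frac{125}{12}g^2-\frac14g'^2$ for the bosons. For the
fermions it is $-13g^2-\frac{26}9g'^2+\frac1{12}\sum(13y_u^2+7y_d^2+9y_e^2)$, where
$y_f=\sqrt2m_f/v$ and the sum is over generations. The total pole is
\begin{equation}
-\frac{b^2\beta_2}{4\epsilon(16\pi^2)^2},\qquad
\beta_2=\frac{113}9g'^2+\frac{31}3g^2-\sum\Big(\frac{13}3y_u^2+\frac73y_d^2+3y_e^2\Big).
\end{equation}
It is absorbed by the bare tree term $-b^2/2e_0^2$. The two-loop term of
$d(1/e^2)/d\ln\bar\mu^2$, with $\bar\mu$ the $\overline{\rm MS}$ scale, is then
$-\beta_2/(16\pi^2)^2$. This is the known two-loop running of $1/g^2+1/g'^2$
\cite{machacek}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}
\bibitem{nielsen} N.~K.~Nielsen and P.~Olesen, Nucl.\ Phys.\ B {\bf 144}, 376 (1978);
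J.~Ambj\o rn and P.~Olesen, Nucl.\ Phys.\ B {\bf 315}, 606 (1989).
\bibitem{heisenberg} W.~Heisenberg and H.~Euler, Z.\ Phys.\ {\bf 98}, 714 (1936).
\bibitem{vanyashin} V.~S.~Vanyashin and M.~V.~Terent'ev, Sov.\ Phys.\ JETP {\bf 21}, 375 (1965).
\bibitem{elmfors} P.~Elmfors, D.~Persson and B.~S.~Skagerstam,
Phys.\ Rev.\ Lett.\ {\bf 71}, 480 (1993).
\bibitem{dorofeev} O.~F.~Dorofeev and V.~R.~Khalilov, Teor.\ Mat.\ Fiz.\ {\bf 102}, 446 (1995).
\bibitem{ring} V.~Skalozub and M.~Bordag, arXiv:hep-ph/9904333.
\bibitem{erdas} A.~Erdas, {\it Effective electromagnetic lagrangian at finite temperature
and density in the electroweak model}, arXiv preprint (June 2010).
\bibitem{ritus} V.~I.~Ritus, Sov.\ Phys.\ JETP {\bf 42}, 774 (1975); {\bf 46}, 423 (1977).
\bibitem{gies} H.~Gies, Phys.\ Rev.\ D {\bf 61}, 085021 (2000).
\bibitem{giesk} H.~Gies and F.~Karbstein, arXiv:1612.07251.
\bibitem{karbstein} F.~Karbstein, arXiv:2604.07996.
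\bibitem{blaizot} J.-P.~Blaizot, E.~S.~Fraga and L.~F.~Palhares, arXiv:1211.6412;
E.~S.~Fraga, L.~F.~Palhares and T.~E.~Restrepo, arXiv:2303.12140.
\bibitem{bordag} M.~Bordag and V.~Skalozub, arXiv:2112.01043.
\bibitem{jack} I.~Jack and H.~Osborn, Nucl.\ Phys.\ B {\bf 207}, 474 (1982).
\bibitem{ford} C.~Ford, I.~Jack and D.~R.~T.~Jones, Nucl.\ Phys.\ B {\bf 387}, 373 (1992);
P.~Arnold and O.~Espinosa, Phys.\ Rev.\ D {\bf 47}, 3546 (1993).
\bibitem{degrassi} G.~Degrassi and A.~Vicini, arXiv:hep-ph/0307122.
\bibitem{fujikawa} K.~Fujikawa, Phys.\ Rev.\ D {\bf 7}, 393 (1973);
F.~Boudjema and E.~Chopin, Z.\ Phys.\ C {\bf 73}, 85 (1996).
\bibitem{kapusta} J.~I.~Kapusta, Phys.\ Rev.\ D {\bf 42}, 919 (1990).
\bibitem{schwinger} J.~Schwinger, Phys.\ Rev.\ {\bf 82}, 664 (1951).
\bibitem{metlitski} M.~A.~Metlitski and A.~R.~Zhitnitsky, Phys.\ Rev.\ D {\bf 72}, 045011 (2005).
\bibitem{tornkvist} S.~W.~MacDowell and O.~T\"ornkvist, Phys.\ Rev.\ D {\bf 45}, 3833 (1992);
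O.~T\"ornkvist, arXiv:hep-ph/9204235, Eqs.\ (6), (7) and (16).
\bibitem{skalozub} V.~V.~Skalozub, arXiv:1204.0121.
\bibitem{jkv} F.~Jegerlehner, M.~Yu.~Kalmykov and O.~Veretin, arXiv:hep-ph/0105304.
\bibitem{fj} J.~Fleischer and F.~Jegerlehner, Phys.\ Rev.\ D {\bf 23}, 2001 (1981).
\bibitem{machacek} M.~E.~Machacek and M.~T.~Vaughn, Nucl.\ Phys.\ B {\bf 222}, 83 (1983).
\end{thebibliography}
\end{document}
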